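\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msE}{\mathscr{E}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Op}{\mathrm{Op}^{\Delta}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
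\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The monodromy of nilpotent opers]{The monodromy of nilpotent opers and \\ $p$-adic Teichm\"uller theory for simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki's $p$-adic Teichm\"uller theory attaches $\PGL_2(\Zp)$-local systems to ordinary nilpotent $\PGL_2$-opers in characteristic $p$. We carry out such a construction for every split adjoint simple group $G$ with Coxeter number less than $p/2$, on every lifting of the curve to the integers of a complete algebraically closed $p$-adic field. Put $d=(g-1)\dim G$. An admissible nilpotent $G$-oper of multiplicity $e$ gives exactly $ep^d$ representations of the fundamental group in $G(\Fp)$, each of which determines the oper. If the oper is ordinary, each of them lies in a canonical Lagrangian formal polydisc of $G(\Zp)$-representations. All members of this polydisc have everywhere regular nilpotent Sen operator, and the general member has open image. These conclusions apply to every curve with sufficiently general good reduction.
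\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split adjoint simple group. A {\it $G$-oper} on a curve is a flat $G$-bundle with a Borel reduction satisfying a strong form of Griffiths transversality (cf.~\cite{BeDr}). On a compact Riemann surface of genus $g>1$, the $G$-opers form an affine space of dimension
\[
d:=(g-1)\dim G,
\]
and monodromy embeds this space as a Lagrangian submanifold of the character variety. The opers with real monodromy are of special interest. For $G=\PGL_2$, one of them is the Fuchsian uniformization (cf.~\cite{Fal1}).

In characteristic $p$, the part of real monodromy is played by nilpotent $p$-curvature. The {\it nilpotent} opers form the zero fiber of the Hitchin--Mochizuki morphism, which is finite (cf.~\cite{Moc1}, \cite{JoPa}, \cite{BeTr}, \cite{Wak1}). A nilpotent oper is {\it admissible} if its $p$-curvature is everywhere regular, and {\it ordinary} if it is moreover a reduced point of that fiber. Y.~Wakabayashi \cite{Wak2} has extended the Hitchin--Mochizuki morphism to higher levels. He used it to study a tower of moduli spaces of opers, which he views both as a higher-genus Igusa tower and as an analogue of the space of opers with real monodromy.

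For $G=\PGL_2$, this analogy rests on actual representations. S.~Mochizuki \cite{Moc1}, \cite{Moc2} showed that an ordinary oper determines a canonical lifting of the curve over the Witt vectors, together with a crystalline representation of its fundamental group in $\PGL_2(\Zp)$ (see also \cite{LSYZ}). The construction goes through Faltings' theory \cite{Fal2}, and it depends on a numerical coincidence. Keeping the oper filtration at each order in $p$ imposes $d$ conditions, while the lifting of the curve supplies $3g-3$ parameters. These numbers agree only for $\PGL_2$. To our knowledge, no representations had been attached to general nilpotent opers of higher rank.

The purpose of this paper is to construct them. We do not look for a special lifting of the curve. We fix an {\it arbitrary} smooth proper curve $\mfX$ of genus $g>1$ over the ring of integers $\mcO$ of a complete algebraically closed extension $C$ of $\Qp$, with generic fiber $X$ and special fiber $X_0$. The missing parameters are then found in the tilt of $\mcO$.

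To state the results, we use the syntomification $\mfX^{\Syn}$ of Drinfeld and Bhatt--Lurie, whose vector bundles are the prismatic $F$-gauges. Let $\Lambda$ be either $\Zp$ or a finite local $\Zp$-algebra with residue field $\Fp$. A {\bf prismatic $G$-oper} with coefficients in $\Lambda$ is a $G$-torsor on $\mfX^{\Syn}\otimes\Lambda$ whose filtered de Rham realization is an oper (cf.~Definition~\ref{D1}). Write $\Op(\Lambda)$ for the set of their isomorphism classes. \'Etale realization defines the {\bf monodromy map}
\begin{equation}\label{mon}
\Op(\Lambda)\longrightarrow \Hom_{\mathrm{cont}}(\pi_1(X),G(\Lambda))/\text{conjugation}.
\end{equation}
We assume throughout that $p>2h$, where $h$ is the Coxeter number of $G$.

\begin{intthm}[cf.~Propositions \ref{P0}, \ref{Pcount}, \ref{Pinj}, \ref{Psen}]\label{ThA}
\hfill
\begin{itemize}
\item[(i)] Reduction maps $\Op(\Fp)$ onto the set of admissible nilpotent $G$-opers on $X_0$. The fiber over an oper of multiplicity $e$ in the zero fiber of the Hitchin--Mochizuki morphism has exactly $e\,p^d$ elements.
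\item[(ii)] The monodromy map \eqref{mon} is injective for every $\Lambda$.
\item[(iii)] If $\rho$ is the monodromy of an element of $\Op(\Zp)$, then the geometric Sen operator of $\rho$ is regular nilpotent at every point of $X$. The image of $\rho$ lies in no proper parabolic subgroup of $G_{\overline{\mathbb{Q}}_p}$.
\end{itemize}
\end{intthm}

By (iii), the pro-\'etale $G(\Zp)$-cover of $X$ defined by $\rho$ carries an equivariant period map to the full flag variety, given by the Borel subalgebra containing the Sen operator. This is the counterpart of the developing map of a complex oper.

Our main result describes all prismatic opers above an ordinary one.

\begin{intthm}[cf.~Propositions \ref{Psmooth}, \ref{Plag}, \ref{Popen}]\label{ThB}
Let $\msE$ be an ordinary nilpotent $G$-oper on $X_0$.
\begin{itemize}
\item[(i)] The functor of prismatic $G$-opers on $\mfX$ reducing to $\msE$ is represented by a disjoint union of $p^d$ copies of $\Spf\Zp[\![x_1,\dots,x_d]\!]$. In particular, it has exactly $p^{Nd}$ points with coefficients in $\mathbb{Z}/p^N\mathbb{Z}$.
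\item[(ii)] Monodromy embeds each copy as a Lagrangian closed formal subscheme of the deformation space of its residual representation. The latter space is formally smooth over $\Zp$ of relative dimension $2d$.
\item[(iii)] On each copy there is a nonzero power series $\delta$ such that the monodromy at every $\Zp$-point with $\delta\neq0$ has open image in $G(\Zp)$.
\end{itemize}
\end{intthm}

A degeneration to a chain of elliptic curves shows that a general curve satisfies the hypothesis of Theorem~\ref{ThB} (cf.~Proposition~\ref{Pgen}). This gives the following statement.

\begin{intthm}\label{ThC}
For every $g>1$ and $p>2h$, there is a dense open substack $\mathcal{U}\subseteq\mathcal{M}_{g,\Fp}$ with the following property. If $X_0$ is classified by $\mathcal{U}$, then $\mfX$ carries uncountably many prismatic $G$-opers whose monodromy representations $\pi_1(X)\to G(\Zp)$ are pairwise nonconjugate, have open image, and have everywhere regular nilpotent Sen operator.
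\end{intthm}

The complex situation is quite different. A polarized variation of Hodge structure on a compact Riemann surface whose Hodge filtration is an oper comes from the uniformization through the principal $\PGL_2$ (cf.~\cite{Hit}). Theorem~\ref{ThC} produces, for instance, $F$-gauges with oper Hodge filtration and monodromy group $E_8$.

We comment on related work. For $\PGL_2$, the existence of local systems is the subject of \cite{Moc1}, and the passage from nilpotent opers to finite covers in characteristic zero is closely related to \cite{Wew}, \cite{BoWe}. We use X.~Shen's description \cite{She} of mod $p$ $F$-gauges on the special fiber. Torsors on the syntomification are studied by Gardner--Madapusi \cite{GaMa} for minuscule Hodge types; the type of an oper is minuscule only for $\PGL_2$. Deformations of prismatic $F$-crystals over a $p$-adic field are considered in \cite{Min}, and representations attached to nilpotent Higgs bundles of rank two in \cite{XuZh}. We treat only unpointed curves, and we do not settle Mochizuki's question whether {\it every} curve carries an ordinary oper.

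\subsection*{Notation and Conventions}

We denote by $k$ the residue field of $\mcO$, by $V$ its tilt, and by $\mfm$ the maximal ideal of $V$. We fix $\varpi\in V$ with $V/\varpi=\mcO/p$, and a section $k\to V$. The letter $\varepsilon$ always denotes an element of $\mfm$ dividing $\varpi$, so that $k=\varinjlim V/\varepsilon$. The canonical bundle of a curve is written $\Omega$.

Let $\mfg=\bigoplus_j\mfg_j$ be the grading of $\mathrm{Lie}(G)$ by height. Let $B$, $B^-$ be the Borel subgroups with Lie algebras $\mfg_{\geq0}$, $\mfg_{\leq0}$, and put $T:=B\cap B^-$. We set $f:=\sum_\alpha f_\alpha\in\mfg_{-1}$, where $\alpha$ runs over the simple roots. The exponents of $G$ are denoted by $m_1,\dots,m_\ell$, so that $1\leq m_i\leq h-1$ and $d=\sum_i(2m_i+1)(g-1)$.

Since $p>2h$, the following standard facts hold over $k$ (cf.~\cite{Ser}, \cite{Wak1}).
\begin{itemize}
\item[(L1)] The Killing form $\kappa$ is nondegenerate. There is a principal homomorphism $\PGL_2\to G$, under which $\mfg$ is an orthogonal sum of the irreducible modules $\mathrm{Sym}^{2m_i}$.
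\item[(L2)] The adjoint quotient $\chi:\mfg\to\mfg/\!/G$ is smooth on the regular locus. The regular nilpotent elements form a single separable orbit, over which the Springer resolution is an isomorphism.
\end{itemize}

\section{Preliminaries on opers and $F$-gauges}

In this section, we list the results from the literature that will be used, and translate admissible nilpotent opers into $F$-gauges on $X_0$.

\subsection{Nilpotent opers}

A $G$-oper $\msE=(E,\nabla,E_B)$ is a $G$-bundle with a connection and a $B$-reduction such that locally, in a suitable trivialization of $E_B$, we have $\nabla_{d/dx}=d/dx+f+b$ with $b\in\mfg_{\geq0}$. An oper has no nontrivial automorphism (cf.~\cite[Chapter 2]{Wak1}). The bundle $\ad E$ carries the Hodge filtration, with $\gr^j\ad E=\mfg_j\otimes\Omega^{j}$ and $\gr\nabla=\ad f$.

Let $\psi$ denote the $p$-curvature of an oper on $X_0$. The assignment $\msE\mapsto\chi(\psi)$ is the Hitchin--Mochizuki morphism. It is a finite morphism between affine spaces of dimension $d$, and it is defined in families of curves (cf.~\cite[Theorem 3.39]{Wak1}, \cite[Theorem A.1]{BeTr}).

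We call $\msE$ {\bf nilpotent} if $\chi(\psi)=0$. Its {\bf multiplicity} $e$ is then the length of the zero fiber at $\msE$. It is {\bf admissible} if $\psi$ is regular at every point, and {\bf ordinary} if it is admissible and $e=1$.

\subsection{The syntomification}

We identify $\mfX$ with its $p$-adic completion. General references for (S1)--(S3) are \cite{Dri}, \cite{BhLu}, \cite[Chapters 2, 5, 6]{Bha}, and \cite[Section 6]{GaMa}. A treatment of the filtered realizations without stacks is given in \cite{GuLi}.

\smallskip
\noindent{\bf (S1)} The filtered prismatization $\mfX^{\mathcal N}$ is flat over $\Zp$. There are two disjoint open immersions $j_{\mathrm{dR}},j_{\mathrm{HT}}:\mfX^{\Delta}\to\mfX^{\mathcal N}$ of the prismatization, and $\mfX^{\Syn}$ is obtained by gluing their images. Put
\[
Y:=\mfX^{\mathcal N}\otimes\Fp,\qquad Z:=\mfX^{\Delta}\otimes\Fp.
\]
The stack $Y$ is flat over $[\Spf(V[u,t]/(ut-\varpi))/\mathbb{G}_m]$, where $\deg u=1$ and $\deg t=-1$. The map $j_{\mathrm{dR}}$ identifies $Z$ with $\{t\neq0\}$ linearly over $V$. The map $j_{\mathrm{HT}}$ identifies $Z$ with $\{u\neq0\}$, and $j_{\mathrm{HT}}^*(c)=c^p$ for $c\in V$. The base changes $Y_k$, $Z_k$ are the corresponding stacks for $X_0$.

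Both $Y$ and $Z$ have flat covers by $V$-flat affine formal schemes with affine \v{C}ech nerves. Hence the cohomology of vector bundles commutes with derived base change in $V$. For the same reason, torsors over $k$, isomorphisms between them, and equalities of isomorphisms all descend to some $V/\varepsilon$.

\smallskip
\noindent{\bf (S2)} The divisor $\{u=0\}$ of $\mfX^{\mathcal N}$ is the Hodge-filtered de Rham stack of $\mfX/\mcO$. A vector bundle on it is a filtered bundle on $\mfX$ with a quasi-nilpotent connection satisfying Griffiths transversality. The cohomology of its $i$-th twist is $\Fil^i$ of the de Rham cohomology complex. Note that quasi-nilpotence is inherited by infinitesimal deformations.

\smallskip
\noindent{\bf (S3)} The divisor $\{t=0\}$ is a gerbe over $\mfX\times[\mathbb{A}^1/\mathbb{G}_m]$, banded by the divided power hull of the zero section in a twist of the tangent bundle. Locally on $\mfX$, a vector bundle on it is a bundle with a finite increasing filtration by subbundles and a Higgs field lowering the filtration by one. The cohomology of its $i$-th twist is locally computed by $\Fil_i\to\Fil_{i-1}\otimes\Omega$. In both (S2) and (S3), restriction to $\{u=t=0\}$ is passage to the associated graded Higgs bundle.

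\smallskip
\noindent{\bf (S4)} For $X_0$, the locus $\{t=0\}$ is the conjugate-filtered de Rham stack, up to twisting the $k$-structure by Frobenius. Its vector bundles, with coefficients in any $k$-algebra, are flat bundles with an increasing horizontal filtration whose graded pieces have zero $p$-curvature. The vector bundles on $X_0^{\Syn}\otimes\Fp$ form the exact tensor category of flat bundles equipped with both filtrations and with a horizontal isomorphism $F^*\gr_{\mathrm{Hodge}}\cong\gr_{\mathrm{conj}}$ carrying $F^*\gr\nabla$ to $\gr\psi$, up to a universal sign (cf.~\cite[Sections 2.7--2.8]{Bha}, \cite[Theorem 3.8]{She}).

\smallskip
\noindent{\bf (S5)} Laurent $F$-crystals on $\mfX$ are equivalent to \'etale local systems on $X$, compatibly with tensor products and cohomology (cf.~\cite[Corollaries 3.7, 3.8]{BhSc}). Inverting the prismatic ideal therefore defines the \'etale realization. By Lang's theorem, it sends a $G$-torsor on $\mfX^{\Syn}\otimes\Lambda$ to a $G(\Lambda)$-torsor on $X$. For a mod $p$ $F$-gauge $\mathcal{V}$, the cohomology of the realization is the fiber of $1-\varphi$ on $R\Gamma(Z,\mathcal{V})[1/\varpi]$.

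\smallskip
\noindent{\bf (S6)} Let $\mathbb{L}$ be the \'etale realization of a vector bundle on $\mfX^{\Syn}$. Then $\mathbb{L}\otimes\widehat{\mcO}_X$ is the pro-\'etale bundle obtained from the restriction to the Hodge--Tate locus $\{t=0,\,u\neq0\}$. Locally on $\mfX$, its geometric Sen operator (cf.~\cite{Rod}) is the Higgs field of (S3), up to a nonzero constant (cf.~\cite[Lemma 4.26]{BMS1}, \cite{MoTs}, \cite{AHL}).

\subsection{Prismatic opers}

\begin{defi}\label{D1}
Let $\Lambda$ be a finite local $\Zp$-algebra with residue field $\Fp$. A {\bf prismatic $G$-oper} on $\mfX$ with coefficients in $\Lambda$ is a $G$-torsor on $\mfX^{\Syn}\otimes\Lambda$ whose restriction to $\{u=0\}$ is a $G$-oper with its Hodge filtration. One with coefficients in $\Zp$ is a compatible system of such objects for $\Lambda=\mathbb{Z}/p^N\mathbb{Z}$. The same definition applies to $X_0$.
\end{defi}

The type of a filtration is locally constant, and the oper condition is open among Griffiths transverse filtrations of the given type. So the condition may be checked on $X_0^{\Syn}\otimes\Fp$.

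\begin{prop}\label{P0}
The de Rham realization is a bijection from the isomorphism classes of prismatic $G$-opers on $X_0$ with coefficients in $\Fp$ to those of admissible nilpotent $G$-opers. These objects have no nontrivial automorphisms.
\end{prop}

\begin{proof}
By (S4) and the Tannakian formalism, such a prismatic oper is an oper $(E,\nabla,E_B)$ with two further data. The first is a horizontal $B^-$-reduction $E_{B^-}$ with respect to which $\psi$ takes values in $\mfg_{<0}$. The second is a horizontal isomorphism between the $T$-bundles induced by $F^*E_B$ and $E_{B^-}$, matching the simple components of $F^*\gr\nabla$ with those of $\psi$.

If these data exist, the simple components of $\psi$ vanish nowhere, so $\psi$ is regular nilpotent. Conversely, suppose that $\psi$ is everywhere regular nilpotent. By (L2) it determines a unique reduction $E_{B^-}$, which is horizontal because $\psi$ is. Since $G$ is adjoint, the simple roots form a basis of the characters of $T$. Hence the simple components of $\psi$, which are horizontal and nowhere zero, determine a unique isomorphism as required. The last assertion follows from the rigidity of opers.
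\end{proof}

\section{The liftings of an admissible oper modulo $p$}

The goal of this section is to prove assertions (i) and (ii) of Theorem~\ref{ThA}. We fix an admissible nilpotent oper $\msE=(E,\nabla,E_B)$ of multiplicity $e$. We denote by $P_0$ the corresponding torsor on $X_0^{\Syn}\otimes\Fp$, and also its pull-back to $Y_k$.

For a torsor $P$ on $Y$, we put $\alpha(P):=j_{\mathrm{dR}}^*P$ and $\beta(P):=j_{\mathrm{HT}}^*P$. A torsor on $\mfX^{\Syn}\otimes\Fp$ is a torsor $P$ on $Y$ together with an isomorphism $\alpha(P)\cong\beta(P)$.

\subsection{The cohomology of the adjoint bundle}

\begin{lemma}\label{Lcoh}
Let $R$ be $V$ or $V/\varepsilon$, and let $P$ be a $G$-torsor on $Y_R$ with special fiber $P_0$. Denote by $M$, $H$, $H'$ the cohomology complexes of $\ad P$ on $Y_R$, $\{t\neq0\}$, $\{u\neq0\}$, respectively.
\begin{itemize}
\item[(i)] Each of $M$, $H$, $H'$ is a free $R$-module of rank $2d$ placed in degree $1$.
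\item[(ii)] We have $M/\varpi M=M_+\oplus M_-$, where $M_+$ and $M_-$ are the cohomology complexes on $\{u=0\}$ and $\{t=0\}$. Each is free of rank $d$ over $R/\varpi R$, placed in degree $1$. Modulo $\varpi$, the restriction $M\to H$ kills $M_-$ and embeds $M_+$ as a direct summand. The same holds for $M\to H'$ with $M_+$ and $M_-$ exchanged.
\item[(iii)] If $R=V$, then $M\to H$ becomes an isomorphism after inverting $\varpi$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $R=V/\varepsilon$, so that $ut=0$. The restriction of $P$ to $\{u=0\}$ is an oper. Hence the cohomology of the $j$-th twist of $\ad P$ on $\{u=t=0\}$ is
\[
K^j:=R\Gamma\big(\mfX_R,\ \mfg_j\otimes\Omega^j\xrightarrow{\ \ad f\ }\mfg_{j-1}\otimes\Omega^j\big).
\]
By (L1), each exponent $m_i$ contributes a kernel $\Omega^{-m_i}$ for $j=-m_i$, a cokernel $\Omega^{m_i+1}$ for $j=m_i+1$, and nothing else. These give $H^1(\Omega^{-m_i})$ and $H^0(\Omega^{m_i+1})$, both free of rank $(2m_i+1)(g-1)$ and of total degree $1$. Thus every $K^j$ is a free module in degree $1$, and $K^0=0$. The ranks for $j>0$ add up to $d$, as do those for $j<0$.

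By (S2), $H$ has a finite decreasing filtration with graded pieces $K^j$, and $M_+$ is its part with $j\geq0$. By (S3), $H'$ has a finite increasing filtration with the same graded pieces, and $M_-$ is its part with $j\leq0$. The exact sequence
\[
0\to R[u,t]/(ut)\to R[t]\oplus R[u]\to R\to0
\]
shows that $M$ is the fiber of $M_+\oplus M_-\to K^0=0$. This proves (i) and (ii) for $V/\varepsilon$. The case $R=V$ follows from the case $\varepsilon=\varpi$ by completeness.

For (iii), let $M^i$ be the cohomology of the $i$-th twist on $Y$, so that $M=M^0$. By (S3), the cone of $t:M^{i+1}\to M^i$ vanishes for $i\ll0$. So $M\to H$ is identified with $t^c:M^0\to M^{-c}$ for large $c$. The assertion follows from $u^ct^c=\varpi^c$.
\end{proof}

\subsection{A fixed point equation}

\begin{prop}\label{Pcount}
There are exactly $e\,p^d$ elements of $\Op(\Fp)$ reducing to $\msE$.
\end{prop}

\begin{proof}
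{\it Step 1: universal families.} By (S1), $P_0$ descends to a torsor on some $Y_{V/\varepsilon}$. The obstructions to lifting it successively over $V/\varepsilon^n$ lie in the second cohomology of its adjoint bundle, which vanishes by Lemma~\ref{Lcoh}. We obtain a torsor $P_*$ on $Y$ with special fiber $P_0$.

Choose a basis of $H^1(Y,\ad P_*)$. As $H^2$ vanishes, the corresponding first-order deformation extends to a family $P_x$ over $\Spf V[\![x_1,\dots,x_{2d}]\!]$.

This family is universal in the following sense. Let $R$ be a $V$-algebra which is complete for a finitely generated ideal $J$ containing a power of $\varpi$. Then each torsor on $Y_R$ identified with $P_*$ modulo $J$ is uniquely isomorphic to $P_x$ for a unique $x\in J^{\oplus 2d}$. Indeed, the liftings from $R/J^n$ to $R/J^{n+1}$ have no automorphisms and form a torsor under $H^1(Y,\ad P_*)\otimes J^n/J^{n+1}$, and so do the liftings of $x$. Combining this with (S1), we see that $x\mapsto P_x$ is a bijection from $\mfm^{\oplus 2d}$ to the torsors on $Y$ with special fiber identified with $P_0$.

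In the same way, $\alpha(P_*)$ has a universal family $Q_y$ on $Z$, with $2d$ parameters $y$.

\smallskip
{\it Step 2: the equation.} We have $\alpha(P_x)=Q_{a(x)}$ for a unique $a\in V[\![x]\!]^{\oplus 2d}$. The gluing isomorphism of $P_0$ descends to an isomorphism $\beta(P_*)\cong\alpha(P_*)$ modulo some $\varepsilon$. Since $j_{\mathrm{HT}}$ is Frobenius-semilinear, $\beta(P_x)$ is a family over the Frobenius twist of $V[\![x]\!]$. Hence there is $b\in V[\![x]\!]^{\oplus 2d}$, with constant terms in $\mfm$, such that
\[
\beta(P_x)=Q_{b(x^p)}\quad\text{for } x\in\mfm^{\oplus 2d},\qquad x^p:=(x_1^p,\dots,x_{2d}^p).
\]
The gluing isomorphism of $P_0$ lifts to $P_x$ if and only if
\begin{equation}\label{fix}
\Phi(x):=a(x)-b(x^p)=0,
\end{equation}
and the lifting is then unique. As the prismatic oper $P_0$ has no nontrivial automorphism, the objects to be counted correspond bijectively to the zeros of $\Phi$ in $\mfm^{\oplus 2d}$.

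\smallskip
{\it Step 3: the reduction modulo $\mfm$.} Let $\mfD=\Spf k[\![x]\!]$ be the deformation space of $P_0$ on $Y_k$, and $\mfL=\Spf k[\![y]\!]$ that of $(E,\nabla)$. Let $\mfD_+$ and $\mfD_-$ be the deformation spaces of the restrictions of $P_0$ to $\{u=0\}$ and $\{t=0\}$.

By Lemma~\ref{Lcoh}, (ii), both $\mfD_\pm$ are smooth of dimension $d$, and $\mfD\to\mfD_+\times\mfD_-$ is an isomorphism. The same lemma shows that the reductions of $a$ and $b$ factor through closed immersions
\[
\mfD_+\hookrightarrow\mfL,\qquad \mfD_-^{(1)}\hookrightarrow\mfL,
\]
where $(-)^{(1)}$ is the Frobenius twist.

By (S2), the first image is the locus of opers. By (S4), the second is the locus of deformations to which $E_{B^-}$ extends horizontally with $\psi\in\mfg_{<0}$. By (L2), this is exactly the closed subscheme $\chi(\psi)=0$. The intersection of the two images therefore has length $e$. The zero scheme of $\Phi$ modulo $\mfm$ is the pull-back of this intersection along the relative Frobenius $\mfD_-\to\mfD_-^{(1)}$, which is finite and flat of degree $p^d$. So it has length $e\,p^d$.

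\smallskip
{\it Step 4: the zeros are simple.} The Jacobian matrix of $\Phi$ equals that of $a$. The Kodaira--Spencer maps of the two universal families are isomorphisms at every point of $\mfm^{\oplus 2d}$, because they are so modulo $\mfm$. Thus the Jacobian matrix at $x$ represents the map $M\to H$ for $P_x$. Its determinant is nonzero by Lemma~\ref{Lcoh}, (iii). The assertion now follows from Lemma~\ref{Lzero} below.
\end{proof}

We record two consequences of Step 3.

\begin{rem}\label{R1}
(i) The oper $\msE$ is ordinary if and only if the tangent spaces of $\mfD_+$ and $\mfD_-^{(1)}$ are complementary in that of $\mfL$.

(ii) A zero $x$ of $\Phi$ is determined by $a(x)$. Indeed, write $b(x^p)=b'(x)^p$, using that $V$ is perfect. Then $a(x)$ determines $b'(x)$ by \eqref{fix}. The linear part of $(a,b')$ is injective modulo $\mfm$, so $(a,b')$ preserves distances on $\mfm^{\oplus 2d}$.
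\end{rem}

\begin{lemma}\label{Lzero}
Let $\Phi\in V[\![x_1,\dots,x_n]\!]^{\oplus n}$ have constant terms in $\mfm$, and suppose that $\nu:=\dim_kk[\![x]\!]/(\Phi)$ is finite. If the Jacobian determinant is nonzero at every zero of $\Phi$ in $\mfm^{\oplus n}$, then there are exactly $\nu$ such zeros.
\end{lemma}

\begin{proof}
Choose $N$ with $(x)^N\subseteq(\Phi)$ over $k$. Then $(x)^N\subseteq(\Phi,\varepsilon)+(x)^{N+1}$ for some $\varepsilon$, as only finitely many coefficients are involved. Nakayama's lemma gives $(x)^{N}\subseteq(\Phi,\varepsilon)$, and hence $(x)^{Nr}\subseteq(\Phi,\varepsilon^r)$ for all $r$.

By Nakayama's lemma again, $A_r:=(V/\varepsilon^r)[\![x]\!]/(\Phi)$ does not change if $\Phi$ is truncated in degree $Nr$. The coefficients of the truncation lie in an Artinian local $k$-subalgebra of $V/\varepsilon^r$, and its reduction is a regular sequence in $k[\![x]\!]$. So $A_r$ is free of rank $\nu$.

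Thus $A:=\varprojlim A_r$ is free of rank $\nu$ over $V$, and its $V$-points are the zeros of $\Phi$ in $\mfm^{\oplus n}$. The fraction field of $V$ is algebraically closed, so every point of $A[1/\varpi]$ comes from a $V$-point. By hypothesis, all these points are reduced.
\end{proof}

\subsection{The injectivity of the monodromy map}

Let $P\in\Op(\Fp)$ have monodromy $\overline\rho$, and let $M$, $H$ be the modules of Lemma~\ref{Lcoh}. The two open immersions and the gluing isomorphism induce a linear map $\alpha:M\to H$ and a Frobenius-semilinear map $\beta:M\to H$. By (S1), (S5), and Lemma~\ref{Lcoh}, we have
\begin{align}
R\Gamma(\mfX^{\Syn},\ad P)&=\big[\,M\xrightarrow{\ \alpha-\beta\ }H\,\big],\label{syn}\\
R\Gamma(X_{\text{\'et}},\ad\overline\rho)&=\big[\,M[1/\varpi]\xrightarrow{\ \alpha-\beta\ }H[1/\varpi]\,\big],\label{et}
\end{align}
with terms in degrees $1$ and $2$. In particular, both complexes have $H^0=0$, and
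\begin{equation}\label{tan}
H^1(\mfX^{\Syn},\ad P)\longrightarrow H^1(X_{\text{\'et}},\ad\overline\rho)\quad\text{is injective.}
\end{equation}

\begin{prop}\label{Pinj}
The monodromy map \eqref{mon} is injective for every $\Lambda$.
\end{prop}

\begin{proof}
Let $P,P'\in\Op(\Fp)$ reduce to opers $\msE$, $\msE'$, and suppose that an isomorphism between their \'etale realizations is given. By (S5), it comes from an isomorphism $\gamma:\alpha(P)[1/\varpi]\to\alpha(P')[1/\varpi]$. We first show that $\gamma$ is integral.

The cohomology of $\mathcal{H}om(\ad\alpha(P),\ad\alpha(P'))$ on $Z$ is a perfect complex in nonnegative degrees, because modulo $\varpi$ it is de Rham cohomology. Since $V$ is a valuation ring, its $H^0$ is finite free, and $H^0\otimes k$ injects into the space of sections over $Z_k$. So there is $\lambda\in\mathrm{Frac}(V)^\times$ such that $\lambda\cdot\mathrm{Ad}(\gamma)$ is integral and reduces to a nonzero horizontal map
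\[
\overline\gamma:\ad E\to\ad E'.
\]

Suppose that $\lambda\in\mfm$. As $\mathrm{Ad}(\gamma)$ preserves brackets, the image of $\overline\gamma$ is then abelian. The map $\overline\gamma$ respects the Hodge filtrations, since $\Hom(\Omega^j,\Omega^i)=0$ for $j>i$. Let $s\geq0$ be the largest integer such that it raises them by $s$. At a general point of $X_0$, its leading term is a nonzero endomorphism $\phi$ of $\mfg$ of degree $s$. It commutes with $\ad f$ and has abelian image.

Choose a highest weight vector $v\in\mfg_m$ of one of the summands in (L1) with $\phi(v)\neq0$. By (L1), the element $\tau:=(\ad f)^{m+s}\phi(v)$ of $\mfg_0$ is nonzero. Both $\tau$ and $[f,\tau]$ lie in the image of $\phi$. But
\[
[\tau,[f,\tau]]=-\sum_\alpha\alpha(\tau)^2f_\alpha\neq0,
\]
which is a contradiction.

Hence $\lambda\notin\mfm$, and $\mathrm{Ad}(\gamma)$ is integral. The same holds for its inverse. Since $G\to\mathrm{GL}(\mfg)$ is a closed immersion and $Z$ is $V$-flat, $\gamma$ extends to an isomorphism $\alpha(P)\cong\alpha(P')$.

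The reduction of $\gamma$ respects the Hodge filtrations, so it is an isomorphism of opers. We may thus assume that $\msE=\msE'$ and that this reduction is the identity. Writing $P=P_x$ and $P'=P_{x'}$, we get $a(x)=a(x')$, and so $x=x'$ by Remark~\ref{R1}, (ii). This proves the assertion for $\Lambda=\Fp$. Taking $P=P'$ and using the absence of infinitesimal automorphisms, we also see that $\overline\rho$ has trivial centralizer in $G(\Fp)$.

Now let $\Lambda\to\Lambda/I$ be a small extension. Neither prismatic opers nor their monodromy torsors have nontrivial automorphisms, because the groups $H^0$ vanish. So the liftings of a prismatic oper and of its monodromy form torsors under the two sides of \eqref{tan} tensored with $I$, whenever they exist. Injectivity for finite $\Lambda$ follows by induction on the length, and for $\Zp$ by passing to the limit.
\end{proof}

\section{The deformation space of an ordinary oper}

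In this section, we prove Theorem~\ref{ThB} and assertion (iii) of Theorem~\ref{ThA}. We fix a surface group $\Gamma$ of genus $g$ with profinite completion $\pi_1(X)$. For finite coefficients, the cohomology groups of $\Gamma$, $\pi_1(X)$, and $X_{\text{\'et}}$ agree.

\subsection{Smoothness}

\begin{prop}\label{Psmooth}
Suppose that $P\in\Op(\Fp)$ reduces to an ordinary oper. Then the deformations of $P$ to prismatic opers with coefficients in finite local $\Zp$-algebras are pro-represented by $R_P\cong\Zp[\![x_1,\dots,x_d]\!]$.
\end{prop}

\begin{proof}
Choose a basis of $M$ lifting bases of $M_+$ and $M_-$, with coordinates $(x_+,x_-)$. By Remark~\ref{R1}, (i), the images under $\alpha$ of the first $d$ basis vectors and under $\beta$ of the last $d$ form a basis of $H$. In these bases, Lemma~\ref{Lcoh}, (ii), gives
\begin{equation}\label{AS}
(\alpha-\beta)(x_+,x_-)\equiv(x_+,\,-x_-^p)\pmod{\varpi}.
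\end{equation}
In particular, the additive polynomial map $\alpha-\beta$ is bijective modulo $\mfm$. Its Jacobian matrix is that of $\alpha$, whose determinant is nonzero. By Lemma~\ref{Lzero}, each element of $\mfm H$ has exactly $p^d$ preimages in $\mfm M$. Hence $\alpha-\beta$ is surjective, and its kernel has order $p^d$.

By \eqref{syn}, the cohomology of $\ad P$ on $\mfX^{\Syn}$ is thus $\Fp^{\,d}$, placed in degree $1$. As $G$ is smooth and $\mfX^{\Syn}$ is flat over $\Zp$, this cohomology controls the deformations of $P$. They are unobstructed, have no automorphisms, and have a $d$-dimensional tangent space. The assertion follows from Schlessinger's criterion.
\end{proof}

Together with Proposition~\ref{Pcount} for $e=1$, this proves Theorem~\ref{ThB}, (i).

\begin{rem}
The reduction of \eqref{AS} modulo $\mfm$ shows that $R\Gamma(X_0^{\Syn},\ad P_0)=0$. So an ordinary oper lifts uniquely to a $G$-torsor on $X_0^{\Syn}$, and in particular to an $F$-crystal with $G$-structure on $X_0$. It is the common special fiber of all the $\Zp$-points in Theorem~\ref{ThB}.
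\end{rem}

\subsection{The Lagrangian property}

Let $P$ be as in Proposition~\ref{Psmooth}, with monodromy $\overline\rho$. We have $H^0(\Gamma,\ad\overline\rho)=0$ by \eqref{et}, and hence $H^2(\Gamma,\ad\overline\rho)=0$ by duality. So the deformation space $\mathrm{Def}(\overline\rho)$ is formally smooth over $\Zp$ of relative dimension $2d$. The cup product and the Killing form define its symplectic form, after a choice of generator of $H^2(\Gamma,\Zp)$.

\begin{prop}\label{Plag}
The monodromy map $\Spf R_P\to\mathrm{Def}(\overline\rho)$ is a closed immersion with Lagrangian image.
\end{prop}

\begin{proof}
It is a closed immersion by \eqref{tan}. Its source has half the relative dimension of its target, so it remains to show that the symplectic form vanishes on it.

Let $P_\Lambda$ be a point with values in a finite ring $\Lambda$. Two tangent vectors at this point are classes in $H^1(\mfX^{\Syn},\ad P_\Lambda)$. \'Etale realization respects cup products, so their pairing is the image of a class in $H^2(\mfX^{\Syn},\mcO\otimes\Lambda)$. The syntomic complex of weight zero is the constant sheaf on the \'etale site of the formal scheme (cf.~\cite[Proposition 7.16]{BMS2}). Hence this group is $H^2(X_{0,\text{\'et}},\Lambda)$. It vanishes because $X_0$ is a proper curve over an algebraically closed field of characteristic $p$.
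\end{proof}

\subsection{The Sen operator}

The next statement does not require ordinariness.

\begin{prop}\label{Psen}
Let $\rho$ be the monodromy of an element of $\Op(\Zp)$. Its geometric Sen operator $\theta_\rho$ is everywhere regular nilpotent, and the image of $\rho$ lies in no proper parabolic subgroup of $G_{\overline{\mathbb{Q}}_p}$.
\end{prop}

\begin{proof}
We trivialize Tate twists, so that $\theta_\rho$ is a section of $\ad\rho\otimes\widehat\mcO_X\otimes\Omega$. By (S6) and (S3), it is locally a nonzero multiple of a Higgs field with values in $\mfg_{<0}$. The component of this field in $\mfg_{-1}$ is the graded Higgs field of the de Rham realization. Since the latter is an oper, the simple components vanish nowhere. This proves the first assertion.

Suppose that the image of $\rho$ lies in a proper parabolic subgroup $Q$, defined over a finite extension $L\subseteq C$ of $\Qp$. By functoriality, $\theta_\rho$ takes values in $\mathrm{Lie}(Q)\otimes_L\widehat\mcO_X\otimes\Omega$. A parabolic subalgebra containing a regular nilpotent element contains the unique Borel subalgebra through that element. So the Borel reduction defined by $\theta_\rho$ refines the reduction to $Q$.

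The simple components of $\theta_\rho$ identify the line bundle of each simple root of this Borel reduction with $\Omega^{-1}\otimes\widehat\mcO_X$. Let $\xi:\pi_1(X)\to L^\times$ be the determinant of the action on the nilradical of $\mathrm{Lie}(Q)$. Summing the roots of the nilradical, we find
\[
\xi^{-1}\otimes_L\widehat\mcO_X\cong\Omega^n\otimes\widehat\mcO_X
\]
for some $n>0$. The space of global sections of the right-hand side is $H^0(X,\Omega^n)$, of dimension at least $g\geq2$. By the primitive comparison theorem (cf.~\cite[Theorem 5.1]{Sch}), that of the left-hand side is $H^0(X_{\text{\'et}},\xi^{-1})\otimes_LC$, of dimension at most $1$. This is a contradiction.
\end{proof}

\subsection{The image of the monodromy}

\begin{prop}\label{Popen}
In the situation of Proposition~\ref{Psmooth}, there is a nonzero $\delta\in R_P$ such that the monodromy at every $\Zp$-point with $\delta\neq0$ has open image.
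\end{prop}

\begin{proof}
Let $\rho:\Gamma\to G(R_P)$ be the universal monodromy. Let $K$ be an algebraic closure of $\mathrm{Frac}(R_P)$, and $G'\subseteq G_K$ the Zariski closure of $\rho(\Gamma)$, with Lie algebra $\mfh$. Having image in a proper parabolic subgroup is a Zariski closed condition on $\Hom(\Gamma,G)$. By Proposition~\ref{Psen}, it fails at the $\Zp$-points of $R_P$, and hence over $K$. So $G'$ is reductive, possibly disconnected, by the Borel--Tits theorem.

Extend the derivations $\partial_i=\partial/\partial x_i$ to $K$, and consider the cocycles $c_i:=(\partial_i\rho)\rho^{-1}$. The module $H^1(\Gamma,\mfg_{R_P})$ is free of rank $2d$ and commutes with base change. By Proposition~\ref{Plag}, the classes of the $c_i$ span an isotropic subspace of dimension $d$ of $H^1(\Gamma,\mfg_K)$.

Since $G'$ is reductive, it is the stabilizer of a vector $w\in W_K$ for some representation $W$ of $G$ over $\mathbb{Q}$. Differentiating $\rho(\gamma)w=w$ gives
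\[
c_i(\gamma)\,w=\partial_iw-\rho(\gamma)\,\partial_iw\qquad(\gamma\in\Gamma).
\]
So $c_i$ becomes a coboundary under the equivariant injection $\mfg_K/\mfh\to W_K$ defined by $w$. This injection and the inclusion $\mfh\subseteq\mfg_K$ are both split as maps of $\Gamma$-modules. It follows that $c_i\in H^1(\Gamma,\mfh)$.

The Killing form of $\mfg_K$ is nondegenerate on $\mfh$, and $H^0(\Gamma,\mfh)=0$. Thus $H^1(\Gamma,\mfh)$ is a symplectic subspace of dimension $(2g-2)\dim\mfh$. It contains an isotropic subspace of dimension $(g-1)\dim\mfg$. Therefore $\mfh=\mfg_K$, and $\rho(\Gamma)$ is Zariski dense.

By Burnside's theorem, there are elements $\gamma_j\in\Gamma$ such that the $\mathrm{Ad}\,\rho(\gamma_j)$ form a basis of $\mathrm{End}(\mfg_K)$. Let $\delta\in R_P$ be their determinant with respect to a basis of $\mathrm{End}(\mfg_{\Zp})$. At a $\Zp$-point with $\delta\neq0$, the monodromy group acts irreducibly on $\mfg_{\Qp}$. It is infinite, because its Sen operator is nonzero. Its Lie algebra is then a nonzero invariant subspace, hence all of $\mfg_{\Qp}$. So the group is open.
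\end{proof}

This completes the proofs of Theorems~\ref{ThA} and \ref{ThB}.

\section{Application to general curves}

In this section, we verify the hypothesis of Theorem~\ref{ThB} for a general curve. The opers we use are induced from $\PGL_2$. The cyclic cover defined by the Hasse invariant, which appears below, is the one used in \cite{BoWe} to describe nilpotent $\PGL_2$-opers.

\subsection{A criterion for ordinariness}

Consider a $\PGL_2$-oper on a stable curve in characteristic $p$, in the logarithmic sense of \cite{Moc1}. Let $\partial$ be a local generator of the logarithmic tangent sheaf with $\partial^p=0$ or $\partial^p=\partial$. In a unique frame, we have
\[
\nabla_\partial=\partial+\begin{pmatrix}0&q\\1&0\end{pmatrix}.
\]
Let $H$ be the lower left entry of $\psi(\partial)$. The functions $H$ define a global section $\eta$ of $\Omega^{p-1}$, the {\bf Hasse invariant}.

Since $\psi(\partial)$ commutes with $\nabla_\partial$, its first row is $(-\tfrac12\partial H,\ qH-\tfrac12\partial^2H)$, and the first of the following equations holds. The second expresses nilpotence.
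\begin{equation}\label{ode}
\partial^3H=4q\,\partial H+2(\partial q)H,\qquad(\partial H)^2-2H\,\partial^2H+4qH^2=0.
\end{equation}

For a smooth curve and $\eta\neq0$, we denote by $\Sigma$ the normalization of the curve of $(p-1)$-st roots of $\eta$ in the total space of $\Omega$. It carries a tautological $1$-form $\omega$ with $\omega^{p-1}=\eta$.

\begin{lemma}\label{Lcrit}
Consider a nilpotent $\PGL_2$-oper on a smooth curve over an algebraically closed field. Suppose that all zeros of $\eta$ have order $2$, and that all components of $\Sigma$ are ordinary curves. Then the $G$-oper induced by the principal homomorphism is ordinary.
\end{lemma}

\begin{proof}
The $p$-curvature is horizontal, so at any zero it would vanish to order at least $p$. By the assumption on $\eta$, it vanishes nowhere. Hence the induced $G$-oper is admissible.

Work with an \'etale coordinate $x$ and $\partial=d/dx$. A first-order deformation of the $G$-oper changes $\nabla_\partial$ by $A=\sum_ia_iv_i$. Here $v_i$ is a highest weight vector of the summand $\mathrm{Sym}^{2m_i}$, and $a_i\,(dx)^{m_i+1}$ is a global section of $\Omega^{m_i+1}$ (cf.~\cite{BeDr}, \cite[Chapter 2]{Wak1}). The $p$-curvature changes by $(\ad\nabla_\partial)^{p-1}A$. Suppose that the deformation is nilpotent. By (L2), this change then lies in $[\mfg,\psi]$.

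Let $\psi_i$ be the $m_i$-th Cartan power of $\psi(\partial)$, viewed in the $i$-th summand. It is horizontal and commutes with $\psi$. Moreover, $\kappa(\psi_i,A)$ is a nonzero constant times $H^{m_i}a_i$. Pairing the change of the $p$-curvature with $\psi_i$, we obtain
\[
\partial^{p-1}(H^{m_i}a_i)=0,
\]
which means that $H^{m_i}a_i\,dx$ is exact.

On $\Sigma$, write $\omega=z\,dx$, so that $H^{m_i}=z^{pm_i}z^{-m_i}$. Then the globally defined form $z^{-m_i}a_i\,dx$ is exact. Above a zero of $\eta$, the function $z$ is a uniformizer and $dx$ vanishes to order $(p-3)/2$. Since $m_i\leq h-1\leq(p-3)/2$, the form is regular. An ordinary curve has no nonzero regular exact form, so $a_i=0$ for all $i$.
\end{proof}

\subsection{Degeneration to a chain of elliptic curves}

\begin{prop}\label{Pgen}
The curves carrying an ordinary nilpotent $G$-oper form a dense open substack of $\mathcal{M}_{g,\Fp}$.
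\end{prop}

\begin{proof}
The nilpotent opers are locally cut out by $d$ equations in a smooth stack of relative dimension $d$ over $\mathcal{M}_g$, and admissibility is an open condition. So the ordinary opers form an \'etale stack over $\mathcal{M}_g$. As $\mathcal{M}_g$ is irreducible, it suffices to find one example satisfying the hypotheses of Lemma~\ref{Lcrit}.

\smallskip
{\it Step 1: the degenerate oper.} Take a stable curve which is a chain of $g$ ordinary elliptic curves. On each component, choose an invariant derivation $\partial$ with $\partial^p=\partial$, and take the oper with $q=0$. It is nilpotent, with $H=-1$.

Let $x$ be a coordinate on a branch at a node. With respect to $x\,d/dx$, the same oper has $q\equiv1/4\pmod x$, and $H$ is a unit times $x^{p-1}$. The values of $q$ on the two branches agree. So we obtain a nilpotent oper on the stable curve.

The stack of nilpotent $\PGL_2$-opers is finite and flat over $\overline{\mathcal{M}}_g$ (cf.~\cite[Chapter II, Theorem 2.3]{Moc1}). Hence our oper extends to a nilpotent oper on a stable curve with smooth generic fiber, over a complete discrete valuation ring $A$ of characteristic $p$. We allow finite extensions of $A$ in what follows. All zeros of $\eta$ on the generic fiber specialize to nodes.

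\smallskip
{\it Step 2: the zeros of $\eta$.} Write the complete local ring at a node as $A[\![x,y]\!]/(xy-\tau)$, and take $\partial=x\,d/dx$. Then $H$ is a Laurent series on the annulus $|\tau|<|x|<1$. Its dominant exponent is $1-p$ near the inner boundary and $p-1$ near the outer boundary, and it increases with the radius.

On a circle where the dominant exponent jumps, rescale $x$ and $H$ and reduce. We obtain a Laurent polynomial $\overline H$ with exponents in $[1-p,p-1]$, which satisfies \eqref{ode} with $q=1/4$. The first equation shows that its exponents are congruent to $0$ or $\pm1$ modulo $p$. Thus
\[
\overline H=(a_0+a_1x^{-p})\,x+b+(c_0+c_1x^{p})\,x^{-1}
\]
with constant coefficients. The second equation becomes
\[
b^2=4\,(a_0+a_1x^{-p})(c_0+c_1x^p).
\]

If $b=0$, one factor vanishes, and the jump is from $1-p$ to $1$ or from $-1$ to $p-1$. If $b\neq0$, both factors are monomials, and the jump is from $-1$ to $1$ or from $1-p$ to $p-1$. No jump starts at $1$. So the only way to pass from $1-p$ to $p-1$ is a single jump. After a further rescaling, we have on that circle
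\[
\overline H=c\cdot x^{1-p}\,(1+x^{p-1})^2,\qquad c\neq0.
\]

Hence the zeros of $H$ on the annulus lie in $p-1$ distinct residue discs, with total multiplicity $2$ in each. The second equation in \eqref{ode} excludes simple zeros. So all zeros of $\eta$ have order exactly $2$.

\smallskip
{\it Step 3: the curve $\Sigma$.} Insert at each node the projective line corresponding to the above circle. In the resulting semistable model, the zeros of $\eta$ specialize to distinct smooth points. The cover $\Sigma$ is tame, so the normalization of this model in $\Sigma$ is semistable after extending $A$.

Over an elliptic component, $\eta$ is the $(p-1)$-st power of an invariant form, and the cover splits. Over an inserted line, the cover is $z^{p-1}=\overline H$. Each of its components is dominated by the Fermat curve $v^{p-1}=1+x^{p-1}$, through $z=\mathrm{const}\cdot v^2/x$. This Fermat curve is ordinary, since its degree divides $p-1$.

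Thus all components of the special fiber are ordinary, and Frobenius is bijective on its $H^1(\mcO)$. The same then holds for the generic fiber $\Sigma$, and Lemma~\ref{Lcrit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Let $\mathcal{U}$ be the substack of Proposition~\ref{Pgen}, and apply Theorem~\ref{ThB} to an ordinary oper on $X_0$. The condition $\delta\neq0$ defines a dense open subset of $(p\Zp)^d$, which is uncountable. The corresponding representations have open image. By Theorem~\ref{ThA}, they are pairwise nonconjugate and have everywhere regular nilpotent Sen operator.
\end{proof}

\end{document}
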